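# Two embedded free boundary geodesics on a convex disk, by counting resolutions mod 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a Riemannian disk with convex boundary contains two embedded free boundary geodesics, of Morse indices 1 and 2 when the metric is bumpy. We run the classical finite-dimensional min-max over all paths, embedded or not. Embeddedness then follows from a parity count of the ways to resolve the crossings of a path. No shortening process that preserves embeddedness is needed, and the boundary need not be strictly convex.

## 1. Introduction

Let $(D,g)$ be a smooth Riemannian 2-disk whose boundary has geodesic curvature $\kappa\ge0$. A *free boundary geodesic* is a nonconstant geodesic $\gamma:[0,1]\to D$ that meets $\partial D$ orthogonally at both ends. Its index and nullity are those of the form
$$Q(\phi)=\int_\gamma\big(|\nabla\phi|^2-K\phi^2\big)\,ds-\sum_{\text{ends}}\kappa\,\phi^2 .$$
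The metric is *bumpy* if all these nullities vanish.

**Theorem.** *There are embedded free boundary geodesics $\gamma_1,\gamma_2$, of lengths $c_1\le c_2$, such that*
$$\operatorname{ind}\gamma_k\le k\le\operatorname{ind}\gamma_k+\operatorname{nul}\gamma_k\qquad(k=1,2).$$
*If $c_1=c_2$, then every point of $\partial D$ is an end of an embedded free boundary geodesic of that length. In particular, there are always two geometrically distinct embedded free boundary geodesics. If $g$ is bumpy, then $c_1<c_2$ and $\operatorname{ind}\gamma_k=k$.*

**Previous work.** For strictly convex boundary, Bos [Bo] found two free boundary geodesics, not necessarily embedded. There are two known routes to embedded ones; see also [Be].

- Hass and Scott [HS, Theorem 4.2] use their disk flow, which must be extended to families of curves.
- Ko [K1] proves a Grayson-type theorem for free boundary curve shortening flow, building on Langford–Zhu. He combines it with Smale's theorem, which determines the topology of the space of embedded arcs. He also obtains the index statements, using the interpolation and deformation theory of [K2].

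The theorem above contains Ko's existence and index results [K1, Theorems 1.2 and 1.5, Corollaries 1.3 and 1.6]. His theorem on the flow is his tool for proving them. We neither use nor reprove it.

**What is new.** Both known proofs shorten curves while keeping them embedded. We replace that step by Proposition 7, which says that arbitrary sweepouts are no more efficient than sweepouts by almost embedded paths. The index statements then come from ordinary Morse theory. The outside tools are textbook ones: Sard's theorem, Bézout's theorem, general position for a single curve, and finite-dimensional Morse theory.

The argument also gives two refinements which, to my knowledge, are new. It allows $\kappa\ge0$, and it shows that both $c_1$ and $c_2$ can be taken to be min-max values over paths with arbitrary self-intersections.

The idea of using all connected resolutions of a curve is due to Chambers and Liokumovich [CL1, CL2]. They treat one-parameter families of closed curves by following Reidemeister moves; see [SS, Appendix A] for one-parameter families with fixed ends. The second geodesic needs two parameters. We handle these with one polynomial identity, without classifying the singularities of families.

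All chains and homology groups have coefficients in $\mathbb Z_2$.

## 2. The classical min-max

This section is standard. Identify $D$ with the closed unit disk in $\mathbb C$, and extend $g$ to a sphere containing $D$. Write $d$ for distance and $L$ for length in this metric.

**Lemma 1.** *(a) There is $\rho>0$, smaller than the injectivity radius, such that the minimizing segment between any two points of $D$ at distance less than $\rho$ lies in $D$.*

*(b) A free boundary geodesic meets $\partial D$ only at its ends. If it is a uniform limit of injective paths, then it is embedded.*

*Proof.* Let $r$ be the signed distance to $\partial D$, positive inside. Along a unit speed geodesic in a collar of $\partial D$ we have $r''=-(1-r'^2)\kappa$, where $\kappa$ now denotes the curvature of the level curves of $r$. Hence $r''\le A|r|$ for some constant $A$.

Consider an interval of length $\ell$ with $A\ell^2<2$. Suppose either that $r\le0$ on it and $r$ vanishes at both ends, or that $r\ge0$ on it and $r=r'=0$ at some point. Taylor expansion at a minimum of $r$ gives $\max|r|\le\frac12A\ell^2\max|r|$, so $r\equiv0$. The first case proves (a). The second shows that a geodesic in $D$ touching $\partial D$ at an interior time runs along $\partial D$. This proves the first part of (b).

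Suppose that $\gamma(s)=\gamma(t)$ with $s<t$. If $\gamma'(s)=\gamma'(t)$, then $\gamma$ enters $D$ from outside at time $t-s$. If $\gamma'(s)=-\gamma'(t)$, then $\gamma'(\frac{s+t}2)=0$. Both are impossible, so this is a transverse crossing at interior times. Such a crossing persists under uniformly small perturbations. ∎

### Broken geodesics

A *path* will be a piecewise $C^1$ map $\sigma:[0,1]\to D$ together with a *marking* $(u,v)\in S^1\times S^1$ such that
$$\sigma(0)=u\bar v,\qquad\sigma(1)=uv.$$
Every pair of boundary points has two markings, $\pm(u,v)$. A marking thus selects the midpoint $u$ of one of the two boundary arcs between the ends. Reversing a path replaces $v$ by $\bar v$.

Fix $\Lambda$ greater than the $g$-length of every straight chord of $D$, and fix $N\ge2$ with $\Lambda/\sqrt N<\rho$. Let $M=S^1\times S^1\times D^{N-1}$. For $x=(u,v,x_1,\dots,x_{N-1})\in M$, put $x_0=u\bar v$, $x_N=uv$ and
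$$f(x)=\Big(N\sum_{i=1}^Nd(x_{i-1},x_i)^2\Big)^{1/2}.$$
If $f(x)<\Lambda$, let $\gamma_x$ be the broken geodesic with $\gamma_x(i/N)=x_i$. It lies in $D$ by Lemma 1.

Conversely, for a path $\sigma$, let $P(\sigma)\in M$ consist of its marking and the points dividing it into $N$ pieces of equal length. Then
$$L(\gamma_x)\le f(x),\qquad f(P(\sigma))\le L(\sigma).\tag{1}$$
The triangle inequality gives the following continuity property of $P$.

> $(\ast)$ If two paths, and also their arclength functions $t\mapsto L(\sigma|_{[0,t]})$, are uniformly within $\eta$ of each other, then their corresponding division points are within $3\eta$.

The function $f$ is smooth on $\{0<f<\Lambda\}$. By the first variation formula, $df(x)=0$ exactly when $\gamma_x$ is a free boundary geodesic, and its length is then $f(x)$. By Lemma 1, these critical points lie in
$$\Omega=\operatorname{int}M\cap\{0<f<\Lambda\}.$$

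Their index and nullity are those of $Q$, as in [Mi, §§15–16]. Indeed, consider the second variation of energy on fields tangent to $\partial D$ at the ends. These fields split orthogonally into the broken Jacobi fields, which form $T_xM$, and the fields vanishing at all times $i/N$, on which the form is positive definite. They also split into normal fields, which give a positive multiple of $Q$, and tangential fields, on which the form is again positive definite.

### Sweepouts

The set $\Gamma=\{f=0\}$ of constant paths consists of two circles, given by $v=1$ and $v=-1$. For $k=1,2$, a *$k$-sweepout* is a singular $k$-chain $Z$ in $M$ whose boundary lies in $\Gamma$ and represents the nonzero class in $H_{k-1}$ of each circle. Write $|Z|$ for its support, and set
$$c_k=\inf_Z\max_{|Z|}f .$$

Applying $P$ to the straight chords with $\operatorname{Im}v\ge0$ gives an annulus, which is a 2-sweepout. The chords among these with $u=1$ give a 1-sweepout. So $c_k<\Lambda$. Every 1-sweepout meets $\{\operatorname{Re}v=0\}$, where $x_N=-x_0$. So $c_1>0$.

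The next lemma is the usual Lusternik–Schnirelmann argument. It implies $c_1\le c_2$.

**Lemma 2.** *Let $Z$ be a 2-sweepout and let $p\in\partial D$. Then $|Z|$ contains 1-sweepouts on which $x_0$ stays arbitrarily close to $p$.*

*Proof.* Identify $\partial D$ with $\mathbb R/\mathbb Z$ so that $p=0$. To a singular 1-simplex in $M$, assign $\lfloor\theta(1)\rfloor-\lfloor\theta(0)\rfloor$ mod 2, where $\theta$ is a lift of $x_0$ along it. This defines a cocycle $w$, which is nonzero on both circles of $\Gamma$.

Subdivide $Z$ finely. The cap product $Z\frown w$ has boundary $\partial Z\frown w$, so it is a 1-sweepout. It consists of edges of triangles that meet $\{x_0=p\}$. ∎

**Lemma 3.** *Let $h=f+\psi$, where $\psi$ is smooth with compact support in $\Omega$. Let $c=\inf_Z\max_{|Z|}h$, the infimum being over $k$-sweepouts, and suppose that $0<c<\Lambda$.*

*(a) If $Z_j$ are $k$-sweepouts with $\max_{|Z_j|}h\to c$, then the sets $|Z_j|$ accumulate at a critical point of $h$ at level $c$.*

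*(b) Some critical point of $h$ at level $c$ satisfies $\operatorname{ind}\le k\le\operatorname{ind}+\operatorname{nul}$.*

*Proof.* Use $g$ on each factor $D$ to define gradients. The $x_i$-component of $-\nabla f$ is a positive multiple of
$$\exp_{x_i}^{-1}x_{i-1}+\exp_{x_i}^{-1}x_{i+1}.$$
By Lemma 1, this points weakly inward when $x_i\in\partial D$. So the forward flow of $-\nabla h$, cut off away from level $c$, preserves $M$ and fixes $\Gamma$. All critical points near level $c$ are interior. The usual deformation arguments, which use only this forward flow, therefore apply.

If (a) failed, the $Z_j$ would eventually avoid a neighborhood of the critical set at level $c$. Flowing for a short fixed time would then push them below $c$, which is impossible.

For (b) we use Morse approximation, as in [LS]. Perturb $h$ slightly in $C^2$, within a compact subset of $\Omega$, so that all critical points with values near $c$ become nondegenerate. Call the new function $h'$ and its min-max value $c'$. For small $\epsilon>0$, the set $\{h'\le c'+\epsilon\}$ contains a $k$-sweepout and $\{h'\le c'-\epsilon\}$ does not. Hence $H_k$ of this pair is nonzero.

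Passing a nondegenerate critical point attaches a cell whose dimension is its index [Mi, §3]. So $h'$ has a critical point of index $k$ at level $c'$. Now let $h'\to h$ and take a limit of these points. ∎

## 3. Resolving crossings

### The parity count

Label $2m$ points $1,\dots,2m$ in cyclic order on the boundary of a closed disk. A *tangle* consists of arcs in the disk joining these points in pairs, and possibly some closed curves. Its only multiple points are finitely many transverse double points in the interior.

Each crossing can be smoothed in two ways. A *resolution* is a choice of smoothing at every crossing that leaves no closed curve. It induces a noncrossing pairing $\mu$ of the labels. Let $n_T(\mu)$ be the number of resolutions of the tangle $T$ that induce $\mu$.

**Lemma 4.** *If $T$ has no closed curve, then the parity of $n_T(\mu)$ depends only on $\mu$ and on the pairing induced by $T$. It is odd if these two pairings agree. It is also odd, for both noncrossing $\mu$, if $T$ induces the pairing $\{13,24\}$.*

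*Proof.* To a pairing $\pi$, associate the polynomial
$$[\pi]=\prod_{\{i,j\}\in\pi}(X_i+X_j)\in\mathbb Z_2[X_1,\dots,X_{2m}].$$
Put $[T]=0$ if $T$ has a closed curve. Otherwise let $[T]$ be the polynomial of its pairing.

Let $T'$ and $T''$ be the two smoothings of one crossing. We claim that $[T]+[T']+[T'']=0$. The three tangles are the three ways of reconnecting the four loose ends left by deleting the crossing. We may assume that no closed curve survives the deletion, since otherwise all three terms vanish. Follow the four loose ends.

- If they reach labels $a,b,c,d$, the claim follows from
$$(X_a+X_b)(X_c+X_d)+(X_a+X_c)(X_b+X_d)+(X_a+X_d)(X_b+X_c)=0.\tag{2}$$
- If exactly two of them are joined to each other, then one reconnection creates a closed curve, and the other two induce the same pairing.
- If they are joined in two pairs, then all three reconnections create closed curves.

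This proves the claim. By induction on the number of crossings,
$$[T]=\sum_\mu n_T(\mu)\,[\mu].$$

The lexicographically leading monomial of $[\mu]$ is the product of the $X_i$ over the smaller labels of its pairs. These labels determine a noncrossing pairing, by matching brackets. So the $[\mu]$ are linearly independent, and $[T]$ determines the coefficients. The last assertion of the lemma is (2). ∎

The three-term relation is the Kauffman bracket relation [Ka] at $A=1$, reduced mod 2. The linear independence goes back to [RTW].

### The sum of all resolutions

Call a $C^1$ path *proper* if it meets $\partial D$ only at its ends, and transversally there. Call a path *generic* if it is constant, or if it is a proper immersion with distinct ends whose only multiple points are finitely many transverse double points. By general position, every proper path is a $C^1$ limit of generic paths. Convergence of paths always includes convergence of markings.

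A nonconstant generic path $\sigma$ is a tangle in $D$ with one arc. We regard each resolution as a path $\alpha$ that turns a corner at every crossing, so that $L(\alpha)=L(\sigma)$. We orient and mark $\alpha$ by the following rule:

> Keep $u$, and use whichever of $v,\bar v$ has positive imaginary part.

Define the 0-chain
$$R(\sigma)=\sum_\alpha P(\alpha).$$
For constant $\sigma$, put $R(\sigma)=P(\sigma)$. By Lemma 4, $R(\sigma)$ always has an odd number of terms.

Let $S_a\subset M$ be the closure of
$$\{P(\sigma):\ \sigma\text{ is injective or constant, and }L(\sigma)<a\}.$$
The sets $S_a$ are compact and increase with $a$. By (1), $f\le a$ on $S_a$. Rounding the corners of a resolution makes it injective. So, by $(\ast)$,
$$L(\sigma)<a\quad\Longrightarrow\quad\text{all terms of }R(\sigma)\text{ lie in }S_a.\tag{3}$$

Individual resolutions appear and disappear as $\sigma$ moves. The next lemma says that their sum mod 2 nevertheless varies continuously.

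Call a path *tame* if it is constant, or if it is a proper polynomial path $\beta$ with only finitely many pairs $s\ne t$ such that $\beta(s)=\beta(t)$. Cusps, tangencies and points of high multiplicity are allowed. From now on, distances in $M$ refer to the flat product metric, in which small balls are convex.

**Lemma 5.** *For every tame path $\beta$ there is a finite set $F\subset M$ with the following property. For each $\delta>0$, there is a $C^1$ neighborhood $O$ of $\beta$ such that, for all generic $\sigma,\sigma'\in O$:*

*(i) every term of $R(\sigma)$ lies within $\delta$ of $F$;*

*(ii) the terms of $R(\sigma)+R(\sigma')$ can be grouped into pairs at distance less than $\delta$.*

*Proof.* If $\beta$ is constant, take $F=\{P(\beta)\}$. All terms are close to this point, and their total number is a sum of two odd numbers.

Now let $\beta$ be nonconstant, with marking $(u,v)$. Its ends, its multiple points and the points where $\beta'=0$ form a finite set of *vertices*, which cut $\beta$ into finitely many *edges*. Let $F$ consist of the points $P(\tau)$, where $\tau$ is any path that traverses each edge once and has marking $(u,v)$ or $(u,\bar v)$.

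For each vertex $p$, let $\Delta_p$ be the intersection of $D$ with the closed Euclidean disk of radius $r$ about $p$. For small $r$, these sets are disjoint. Moreover $\beta$ crosses their bounding circles transversally, because $|\beta-p|^2$ is a nonconstant polynomial. Outside the $\Delta_p$, the path $\beta$ consists of disjoint embedded arcs, one in each edge. Its length inside the $\Delta_p$ tends to $0$ with $r$.

Fix such an $r$, and let $\sigma$ be generic and sufficiently $C^1$-close to $\beta$. Outside the $\Delta_p$, it consists of disjoint embedded arcs close to those of $\beta$. Inside $\Delta_p$, it is a tangle $T_p$. Label the points where $\sigma$ crosses the circles by the corresponding points of $\beta$.

A resolution of $\sigma$ is a choice of resolution of every $T_p$, such that the induced pairings $\mu_p$ link the outside arcs into a single arc. This condition depends only on the *type* $\mu=(\mu_p)$. For a type that satisfies it, the number of resolutions is $\prod_pn_{T_p}(\mu_p)$. The parity of each factor is independent of $\sigma$:

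- If $p$ is interior, then $T_p$ induces the same pairing as $\beta$, and Lemma 4 applies.
- If $p\in\partial D$, then $T_p$ consists of one or two arcs running from the circle to $\partial D$. A resolution of $\sigma$ cannot join the two ends of $\sigma$ inside $\Delta_p$. So $\mu_p$ is the unique noncrossing pairing that joins the circle to $\partial D$. By Lemma 4, it occurs an odd number of times, in whichever order the ends of $\sigma$ lie on $\partial D$.

Thus $\sigma$ and $\sigma'$ together have an even number of resolutions of each type.

The type determines the sequence in which the edges are traversed, up to reversal. The orientation rule fixes the direction independently of $\sigma$. This is clear if $\operatorname{Im}v\ne0$. If $v=1$, every resolution starts at the clockwise one of its two nearby ends; if $v=-1$, it starts at the other one. In both cases the noncrossing pairing $\mu_p$ then determines the first edge.

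So all resolutions of type $\mu$ follow one path $\tau_\mu$ with $P(\tau_\mu)\in F$. They are $C^1$-close to it outside the $\Delta_p$, and the remaining pieces have small total length. Choose first $r$ and then $O$ small enough. By $(\ast)$, every term of type $\mu$ then lies at distance less than $\delta/2$ from $P(\tau_\mu)$. Pair the terms within each type. ∎

Every compact family can be made tame by an explicit formula.

**Lemma 6.** *Let $a\le\Lambda$, and let $Y\subset\{f<a\}$ be compact. There is a $C^1$-continuous family of tame paths $\beta_x$, $x\in Y$, such that $L(\beta_x)<a$, and $\beta_x=\gamma_x$ whenever $x\in\Gamma$.*

*Proof.* The Bernstein polynomial
$$B_x(t)=\sum_{j=0}^n\binom nj t^j(1-t)^{n-j}\gamma_x(j/n)$$
lies in $D$ and has the same ends as $\gamma_x$. As $n\to\infty$, it converges uniformly to $\gamma_x$. Its derivative is a weighted average of $\gamma_x'$ concentrated near $t$. So the derivative stays bounded, and converges to $\gamma_x'$ uniformly away from the times $i/N$. All this is uniform in $x$. By (1), we can therefore fix $n$ with $L(B_x)<a$ on $Y$.

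Keep the marking of $x$, and put
$$\beta_x(t)=(1-\lambda)B_x(t)+\tfrac\lambda2\,(t^{n+1},t^{n+2}),\qquad\lambda=\eta f(x)\,t(1-t).$$
Here $\eta>0$ is so small that $\lambda\le1$ and $L(\beta_x)<a$ on $Y$.

If $f(x)=0$, then $\beta_x=\gamma_x$ is constant. Otherwise $|\beta_x|\le1-\lambda/4$, so $\beta_x$ is proper. Its two coordinates have degrees $n+3$ and $n+4$. The coordinates of $(\beta_x(s)-\beta_x(t))/(s-t)$ therefore have top-degree parts proportional to
$$\frac{s^{n+3}-t^{n+3}}{s-t}\qquad\text{and}\qquad\frac{s^{n+4}-t^{n+4}}{s-t}.$$
These are coprime, so the two coordinates are coprime as well. By Bézout's theorem, they have finitely many common zeros. ∎

**Proposition 7.** *If $c_k<a\le\Lambda$, then every neighborhood $U$ of $S_a$ contains a $k$-sweepout.*

*Proof.* Take a $k$-sweepout $Z$ in $\{f<a\}$, and apply Lemma 6 to $Y=|Z|$. We extend $R$ to a chain map $\Phi$, one dimension at a time.

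By Lemma 5(i) and (3), each $\beta_x$ has an open neighborhood $O$ such that, for generic $\sigma\in O$, all terms of $R(\sigma)$ lie in a set $V\subset U$ which is a finite union of convex balls with disjoint closures. Indeed, take small balls about the points of $F\cap S_a$. Cover the family $(\beta_x)$ by finitely many such neighborhoods $O_i$, with corresponding sets $V_i$.

Choose $\delta>0$ smaller than the distance between any two balls of the same $V_i$. Cover the family also by finitely many open neighborhoods $O'_j$ given by Lemma 5 for this $\delta$. Subdivide $Z$ until $x\mapsto\beta_x$ maps each simplex into some $O_i$ and into some $O'_j$.

*Vertices.* For each vertex $x$ of $Z$, choose a generic path $\sigma_x$ lying in all the $O_i$ and $O'_j$ that contain $\beta_x$. If $x\in\Gamma$, take $\sigma_x=\beta_x$. Put $\Phi x=R(\sigma_x)$. Then $\Phi x=x$ for $x\in\Gamma$.

*Edges.* If an edge $e$ lies in $\Gamma$, put $\Phi e=e$. Otherwise pair the terms of $\Phi\partial e$ as in Lemma 5(ii), and let $\Phi e$ be the sum of the short segments joining the pairs. In both cases $\partial\Phi e=\Phi\partial e$.

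Moreover, $\Phi e$ lies in $V_i$ whenever $e$ is mapped into $O_i$. In the first case, this holds because $y=R(\beta_y)$ for every $y\in\Gamma\cap Y$. In the second, the choice of $\delta$ forces each pair to lie in a single ball of $V_i$.

*Triangles.* If a triangle $\Theta$ is mapped into $O_i$, then $\Phi\partial\Theta$ is a 1-cycle in $V_i$. Since $H_1(V_i)=0$, it bounds a 2-chain in $V_i$. Call this chain $\Phi\Theta$.

The chain $\Phi Z$ lies in $U$, and $\partial\Phi Z=\Phi\partial Z=\partial Z$. So it is a $k$-sweepout. ∎

## 4. Proof of the theorem

Fix $k$ and put $c=c_k$. Split the critical points of $f$ at level $c$ into the set $\mathcal E$ where $\gamma_x$ is embedded and the set $\mathcal N$ where it is not. The set $\mathcal N$ is compact, because embeddedness is a $C^1$-open condition. Also $\mathcal E\subset S_a$ for every $a>c$, because $x=P(\gamma_x)$ at a critical point.

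**Step 1: $\mathcal N\cap S_b=\emptyset$ for some $b\in(c,\Lambda)$.**

Otherwise, by compactness, some $x\in\mathcal N$ lies in $S_a$ for all $a>c$. Then there are injective paths $\sigma_j$ with $P(\sigma_j)\to x$ and $\limsup L(\sigma_j)\le c$. Parametrize them with constant speed. A subsequence converges uniformly to a $c$-Lipschitz path that passes through $x_i$ at time $i/N$. Since $d(x_{i-1},x_i)=c/N$, this path is $\gamma_x$. By Lemma 1(b), $\gamma_x$ is embedded, a contradiction.

**Step 2: lift $\mathcal N$ off the critical level.**

Choose a smooth function $\chi\ge0$ that equals $1$ near $\mathcal N$ and has compact support in $\Omega\setminus S_b$. By Sard's theorem, there are arbitrarily small $\epsilon>0$ such that $c-\epsilon$ is a regular value of $f$. For such an $\epsilon$, put
$$h=f+\epsilon\chi .$$

If $\epsilon$ is small enough, $h$ has no critical point at level $c$ in $\operatorname{supp}\chi$. Otherwise, as $\epsilon\to0$, a sequence of such points would converge to a point of $(\mathcal E\cup\mathcal N)\cap\operatorname{supp}\chi=\mathcal N$. But $\chi=1$ near $\mathcal N$, so they would eventually be critical points of $f$ at level $c-\epsilon$. Hence the critical set of $h$ at level $c$ is exactly $\mathcal E$.

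The min-max value of $h$ over $k$-sweepouts is still $c$. It is at least $c$ because $h\ge f$. For the reverse inequality, let $c<a<a'<b$. The set $\{f<a'\}\setminus\operatorname{supp}\chi$ is a neighborhood of $S_a$. By Proposition 7 it contains a $k$-sweepout, and on this sweepout $h=f<a'$.

**Step 3: conclusion.**

Apply Lemma 3(b) to $h$. Since $h=f$ near $\mathcal E$, we obtain an embedded free boundary geodesic $\gamma_k$ of length $c_k$ with
$$\operatorname{ind}\gamma_k\le k\le\operatorname{ind}\gamma_k+\operatorname{nul}\gamma_k .$$
If $c_1<c_2$, then $\gamma_1$ and $\gamma_2$ are geometrically distinct.

Suppose that $c_1=c_2=c$. Then the same function $h$ serves for both values of $k$. Let $p\in\partial D$, and take 2-sweepouts on which $\max h\to c$. By Lemma 2, they contain 1-sweepouts on which $x_0\to p$ uniformly. On these too, $\max h\to c$. Lemma 3(a) gives a point of $\mathcal E$ with $x_0=p$. So every boundary point is an end of an embedded free boundary geodesic of length $c$, and there are infinitely many of them.

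Finally, suppose that $g$ is bumpy. The index inequalities become $\operatorname{ind}\gamma_k=k$. The critical points of $f$ at level $c_1$ are nondegenerate, so there are only finitely many. By the previous paragraph, $c_1<c_2$. ∎
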